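\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathptmx}
\DeclareMathOperator{\KP}{\mathit{K}}
\DeclareMathOperator{\QC}{\mathit{QC}}
\DeclareMathOperator{\QA}{\overline{\mathit{QC}}}
\DeclareMathOperator{\Hu}{\overline{\mathit{H}}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\form}[2]{\langle#1|#2|#1\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The shortest quantum program for a state can be much longer than its algorithmic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complexity of a quantum state $\psi$ can be measured by its algorithmic entropy $\Hu(\psi)$, which G\'acs defined using the universal semi-density matrix, or by the length of a shortest quantum program that produces $\psi$ with error $\eps$. For strings the corresponding quantities coincide. For states, G\'acs bounded the second by the first only for machines with an oracle. We find the optimal bounds for ordinary machines. For $\eps\le1/4$ there is always a program of average length $\Hu(\psi)/(2\eps)$, up to a logarithmic term, and the factor $1/(2\eps)$ cannot be decreased. So the coding theorem fails for quantum states by an arbitrarily large factor. For programs of fixed length the optimal factor is $1/\eps$. We also answer a question of G\'acs by proving that $\Hu$ obeys strong superadditivity.
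\end{abstract}

\section{Introduction}

The information in a binary string $x$ can be measured by the length $\KP(x)$ of its shortest self-delimiting program, or by the minus logarithm of its a priori probability. Levin's coding theorem says that the two numbers differ by $O(1)$; see~\cite{SUV}. Both definitions have been extended to quantum states, and this paper determines how much of the coding theorem survives. We begin with the two definitions and with what was known about their relation.

Let $Q_n$ be the space of $n$ qubits, with the basis $\ket x$ indexed by $n$-bit strings. A \emph{state} is a unit vector in $Q_n$. A \emph{semi-density matrix} is a positive semidefinite matrix of trace at most $1$, and $A\le B$ means that $B-A$ is positive semidefinite. Vectors and matrices with algebraic entries are called \emph{elementary}. A family of semi-density matrices, one on each $Q_n$, is \emph{lower semicomputable} if it is the limit of non-decreasing sequences of elementary semi-density matrices, computable uniformly in $n$. G\'acs~\cite{Gacs} proved that one such family $\mu$ dominates all the others up to a constant factor. We fix it, together with its approximations $\mu_0\le\mu_1\le\ldots$, and omit the index $n$. The matrix $\mu$ is positive definite, and the \emph{algorithmic entropy} of a state is
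$$
\Hu(\psi)=\form{\psi}{\kappa},\qquad\text{where }\kappa=-\log\mu
$$
(logarithms are binary). The logarithm is operator monotone~\cite{Bhatia}. Comparing $\mu$ with the diagonal matrix with entries $2^{-\KP(x|n)}$, we get
\begin{equation}\label{eq:diag}
\Hu\Bigl(\sum\nolimits_x\alpha_x\ket x\Bigr)\le\sum\nolimits_x|\alpha_x|^2\KP(x|n)+O(1).
\end{equation}

The other approach, due to Berthiaume, van Dam and Laplante~\cite{BDL}, counts the qubits of a program for a universal quantum Turing machine. We allow a program to be a superposition of strings of different lengths, as in~\cite{SW,RV,Muller}. Let $F_b$ be the space whose orthonormal basis consists of all strings of length at most $b$, and let $\Lambda$ be the diagonal operator that multiplies each string by its length. A \emph{program} is a density matrix $\sigma$ on some $F_b$. Its \emph{length} is the least such $b$, and its \emph{average length} is $\tr\Lambda\sigma$. The machine also receives $n$ and a rational error bound $\eps$. Let $\Psi_t(\sigma)$ be the unnormalized state of its $n$ output qubits on the event that it has halted within $t$ steps, and call $\Psi_\infty(\sigma)=\lim_t\Psi_t(\sigma)$ the \emph{output}.

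We use only two properties of the machine. To state them, call a linear map \emph{positive} if it preserves positive semidefiniteness. By a \emph{code} we mean a finite orthonormal system of elementary states $\varphi_i\in Q_n$ together with a prefix-free system of codewords $w_i$.
\begin{itemize}
\item[(Q1)] The maps $\Psi_t$ are linear, and their restrictions to $F_b$ are computable to any precision, uniformly in all parameters. We have $\Psi_0=0$, the differences $\Psi_{t+1}-\Psi_t$ are positive, and $\tr\Psi_t(\sigma)\le\tr\sigma$ for $\sigma\ge0$.
\item[(Q2)] For every code and every integer $L>0$ there is a string $p$ of length $\KP(\text{code},L\,|\,n)+O(1)$ such that, for all unit vectors $(\alpha_i)$, the output of the program $\sum\alpha_i\ket{pw_i}$ differs from the projection onto $\sum\alpha_i\varphi_i$ by at most $1/L$ in operator norm.
\end{itemize}
The first property says that an output does not change once the machine has halted (compare~\cite{Gacs}). The second is the usual universality~\cite{BV}: the machine reads $p$, computes the code, and then applies an approximation of the unitary operator that decodes it.

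A program \emph{produces $\psi$ with error $\eps$} if $\form{\psi}{\Psi_\infty(\sigma)}\ge1-\eps$. The \emph{qubit complexity} $\QC^\eps(\psi)$ is the least length of such a program, and $\QA^\eps(\psi)$ is the infimum of the average lengths of such programs. Constants in the $O$-notation may depend on the machine and on fixed parameters such as $\eps$, but never on $n$ or $\psi$.

G\'acs~\cite{Gacs} showed that $\Hu$ is essentially a lower bound for qubit complexity. In the other direction he obtained a bound of the form $\Hu/\eps$, but only for a machine equipped with an oracle. He suggested that codes of indeterminate length would probably be needed for a stronger relation. The equivalence of the two approaches was later named as a goal by Takisaka~\cite{Takisaka}; as far as we know, it has remained open.

Since $\Hu$ is an expected value, the natural quantum coding theorem would say that the average length of a program need not be much larger than $\Hu$. We prove that this is false and determine the exact loss: it is the factor $1/(2\eps)$ (Theorem~\ref{th:main} in Section~\ref{sec:main}). For $\QC^\eps$ we remove the oracle from the bound of G\'acs at no cost in the leading term (Theorem~\ref{th:fixed}). We also show that the oracle can still halve $\QC^\eps$ for an individual state (Section~\ref{sec:two}). Finally, in Section~\ref{sec:ssa} we give a positive answer to the question that concludes~\cite{Gacs}: does $\Hu$ obey strong superadditivity?

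The lower bounds use the method of Andreev and Kumok~\cite{AK}, who showed by a game argument that a certain sum of ratios of a priori probabilities can be infinite, although it becomes bounded when an oracle is allowed. Their winning player splits her weight into equal portions, spends them on subgames played one after another, and keeps threatening to put the remainder where the opponent can no longer follow. We use the same plan, with the halting computations of a quantum machine in the role of the opponent's flow. The difficulty of superposing computations with different halting times was pointed out by Myers~\cite{Myers}. Our lower bounds show that no choice of programs can avoid it.

As in~\cite{AK}, the obstacle disappears in the presence of an oracle. The proof is the quantum Shannon--Fano coding of~\cite{SW}.

\begin{proposition}\label{prop:offline}
If the machine may use the oracle $\mathbf 0'$, so that \textup{(Q2)} holds with $\KP^{\mathbf 0'}$ in place of $\KP$, then $\QA^\eps(\psi)\le\Hu(\psi)+O(1)$.
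\end{proposition}

\begin{proof}
Using the oracle, find $t$ such that $\tr(\mu-\mu_t)$ is less than the smallest eigenvalue of $\mu_t$. Then $\mu\le2\mu_t$. Take an orthonormal eigenbasis of $\mu_t$, and give an eigenvector with eigenvalue $\lambda$ a codeword of length $\lceil-\log\lambda\rceil$. Kraft's inequality allows this. The code is $\mathbf 0'$-computable from $n$, and the average length of the encoding of $\psi$ is at most $\form{\psi}{-\log\mu_t}+1\le\Hu(\psi)+2$. Apply (Q2) with $L=\lceil1/\eps\rceil$.
\end{proof}

\section{Main result and its reduction to a game}\label{sec:main}

\begin{theorem}\label{th:main}
Let $\eps\in(0,1/4]$ be rational.

\textup{(a)} For every $c<1/(2\eps)$ there is $\beta>0$ such that for all sufficiently large $n$ some state $\psi\in Q_n$ satisfies
$$\QA^\eps(\psi)\ge c\Hu(\psi)+\beta n.$$

\textup{(b)} Every state satisfies
$$\QA^\eps(\psi)\le\frac{\Hu(\psi)}{2\eps}+O\bigl(\log(\Hu(\psi)+2)\bigr).$$
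\end{theorem}

In this section we derive (a) from the existence of a winning strategy in a game. The strategy is constructed in Section~\ref{sec:win}, and (b) is proved in Section~\ref{sec:upper}. We will repeatedly use the following variant of the gentle measurement lemma~\cite{Winter}.

\begin{lemma}\label{lem:cut}
Let $0\le A\le1$, let $B$ be a semi-density matrix, and let $P$ and $R$ be orthogonal projections with $P+R=1$. Then
$$\tr AB\le\tr(APBP)+3\sqrt{\tr(ARBR)}.$$
In particular, for every state $\psi$,
\begin{equation}\label{eq:cut}
\form{\psi}{B}\le\|P\psi\|^2\tr B+3\sqrt{\tr RB}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\tr(APBP)$ and $v=\tr(ARBR)$; both lie in $[0,1]$. The triangle inequality for the Hilbert--Schmidt norm of $A^{1/2}(P+R)B^{1/2}$ gives $\tr AB\le(\sqrt u+\sqrt v)^2\le u+3\sqrt v$. For $A=\ket\psi\bra\psi$ we have $u\le\|P\psi\|^2\tr B$ and $v\le\tr RB$.
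\end{proof}

Fix a positive integer $r$ and a small rational $\gamma>0$. Given $n$, let
$$
b=\lfloor n/2\rfloor,\qquad h=\lfloor\gamma^2b/r\rfloor,\qquad g=\lceil\log(r/\gamma^2)\rceil,
$$
$$
\theta=\frac{(3r+4)\gamma}{2\eps}+3\gamma,\qquad \ell=rh\Bigl(\frac12-\theta\Bigr)-g.
$$
We keep the names of the players from~\cite{AK}. Mathematician (\textbf{M}) gives rational weights $m(x)$ to $n$-bit strings. The weights start at zero and may only grow, and their sum must stay at most $1$. The position of Adversary (\textbf{A}) is a linear map $\Psi$ from matrices on $F_b$ to matrices on $Q_n$, initially zero. A move of \textbf{A} adds a positive map to $\Psi$, and she must preserve the inequality $\tr\Psi(\sigma)\le\tr\sigma$ for $\sigma\ge0$. She presents her moves by algorithms that compute them to any precision. The players take turns forever, and either of them may pass.

For distinct strings $x_1,\ldots,x_r$, all different from $0^n$, consider the state
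\begin{equation}\label{eq:state}
\psi=\sqrt{1-2\eps}\,\ket{0^n}+\sqrt{2\eps/r}\,\bigl(\ket{x_1}+\ldots+\ket{x_r}\bigr).
\end{equation}
We say that \textbf{A} has \emph{served} this state if some semi-density matrix $\sigma$ on $F_b$ satisfies
$$
\tr\Lambda\sigma<\ell\qquad\text{and}\qquad\form{\psi}{\Psi(\sigma)}>1-\eps-4\gamma.
$$
A served state stays served. Both inequalities are strict, so $\sigma$ can be taken elementary, and \textbf{M} will eventually find it by search. Mathematician wins if some state~(\ref{eq:state}) is never served, while her weights reach $m(x_s)\ge2^{-sh}/r$ for $s=1,\ldots,r$.

\begin{lemma}\label{lem:game}
For all sufficiently large $n$, \textbf{M} has a winning strategy that is computable uniformly in $n$.
\end{lemma}

Let us see why this implies Theorem~\ref{th:main}(a). We may assume that $c>0$. Choose $r$, and then $\gamma$, so that $c\eps(1+1/r)<1/2-\theta$. Let \textbf{A} disregard her opponent and play the maps $\Psi_1,\Psi_2,\ldots$ of the machine, restricted to $F_b$. By (Q1) this is legal and computable. The weights produced by the winning strategy are then lower semicomputable given $n$. By the classical coding theorem, the strings in the winning state $\psi$ satisfy $\KP(x_s|n)\le sh+O(1)$. So~(\ref{eq:diag}) gives
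$$
\Hu(\psi)\le\frac{2\eps}{r}\sum_{s=1}^r sh+O(1)=\eps\Bigl(1+\frac1r\Bigr)rh+O(1).
$$

We claim that $\QA^\eps(\psi)\ge\ell$. Otherwise some program $\sigma_0$ of average length less than $\ell\le\gamma^2b$ produces $\psi$ with error $\eps$. Let $P$ be the projection onto $F_b$, and let $\sigma=P\sigma_0P$. Then $\tr\Lambda\sigma<\ell$, and $\tr(1-P)\sigma_0\le\gamma^2$ by Markov's inequality. The functional $B\mapsto\form{\psi}{\Psi_\infty(B)}$ has the form $\tr AB$ with $0\le A\le1$. Hence Lemma~\ref{lem:cut} gives $\form{\psi}{\Psi_\infty(\sigma)}\ge1-\eps-3\gamma$, and $\psi$ is served at some finite stage, a contradiction.

Since $rh=\gamma^2n/2-O(1)$, our choice of $r$ and $\gamma$ makes $\ell-c\Hu(\psi)$ at least linear in $n$. This proves (a).

\section{How to win the game}\label{sec:win}

Call a string $x$ \emph{fresh} at a given moment if $\form{x}{\Psi(1)}<\gamma^2/r$, where $1$ is the identity on $F_b$. Since $\tr\Psi(1)<2^{b+1}$, at most $r2^{b+1}/\gamma^2$ strings are not fresh. For large $n$ there are therefore always more than $r$ fresh strings, and \textbf{M} can find them. Every semi-density matrix is at most $1$, so the moves made so far give a fresh string almost no weight, whatever the program is.

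We first explain informally the case $r=1$. Mathematician has $2^h$ equal portions of weight. She puts one portion on a fresh string, waits until the corresponding state is served, and repeats. Computations that halted before the string was chosen can reach fidelity only about $1-2\eps$. To reach $1-\eps$, a program must halt \emph{during the current round} with probability about $1/2$ or more. But the rounds are disjoint in time, and programs much shorter than $h$ do not have enough dimensions to halt in $2^h$ different rounds. So in some round half of the program is of length about $h$. Its average length is about $h/2$, while the entropy is at most about $2\eps h$. This gives the factor $1/(4\eps)$.

To double this factor, \textbf{M} uses the same threat recursively. Most strings in the state will then be replaced less often, and so they can be given larger weights.

\begin{proof}[Proof of Lemma~\ref{lem:game}]
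We define procedures $S_1,\ldots,S_r$. The procedure $S_s$ is called when $x_1,\ldots,x_{s-1}$ have been chosen. It repeats the following \emph{round of level $s$} exactly $2^h$ times:
\begin{itemize}
\item choose a fresh string $x_s$ different from $0^n,x_1,\ldots,x_{s-1}$, and add $2^{-sh}/r$ to its weight;
\item if $s<r$, call $S_{s+1}$; if $s=r$, wait until the state~(\ref{eq:state}) is found to be served.
\end{itemize}
The strategy is to call $S_1$. There are at most $2^{sh}$ rounds of level $s$, so the total weight is at most $1$. If \textbf{M} waits forever in some round, she wins. We assume that $S_1$ terminates and derive a contradiction.

For a round $v$, let $\Phi_v$ be the sum of the moves of \textbf{A} made during $v$. Let $R_s$ be the projection onto the strings in $F_b$ of length less than $sh-g$, so that $\tr R_s\le2^{sh-g}$. Define the \emph{cost} of a round $v$ of level $s$ as $\tr\Phi_v(R_s)$. The $2^{sh}$ rounds of level $s$ are disjoint in time, so their costs add up to at most $\tr R_s$, and their average cost is at most $2^{-g}$.

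Pick a round $v_r$ of level $r$ uniformly at random, and let $v_1,\ldots,v_{r-1}$ be the rounds of the other levels that contain it. Each $v_s$ is uniformly distributed among the rounds of its level. So the expected total cost of $v_1,\ldots,v_r$ is at most $r2^{-g}\le\gamma^2$. Fix a choice for which each of these rounds costs at most $\gamma^2$. Let $x_1,\ldots,x_r$ be their strings, $\psi$ the corresponding state, and $\sigma$ the matrix that serves $\psi$ at the end of $v_r$.

The moments when $x_1,\ldots,x_r$ were chosen split the moves of \textbf{A}, up to the end of $v_r$, into $r+1$ consecutive groups (some may be empty). Applying the sum of each group to $\sigma$, we get matrices $\tau_0,\ldots,\tau_r$. Thus $\tau_s$ comes from the moves made after $x_s$ was chosen and before $x_{s+1}$ was chosen. Let $p_s=\tr\tau_s$ and $q_s=p_s+\ldots+p_r$; note that $q_0\le1$.

\emph{The program must halt late.} Let $s<r$, and let $R$ be the projection onto the span of $\ket{x_{s+1}},\ldots,\ket{x_r}$. Each of these strings was fresh after all the moves that define $\tau_s$. Hence $\tr R\tau_s\le\gamma^2$, and~(\ref{eq:cut}) gives
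$$
\form{\psi}{\tau_s}\le\Bigl(1-2\eps+\frac{2\eps s}{r}\Bigr)p_s+3\gamma.
$$
For $s=r$ this holds even without the term $3\gamma$. Summing over $s$ and using $\sum_s sp_s=q_1+\ldots+q_r$, we get
$$
1-\eps-4\gamma<1-2\eps+\frac{2\eps}{r}(q_1+\ldots+q_r)+3r\gamma,
$$
that is,
\begin{equation}\label{eq:late}
q_1+\ldots+q_r>r\Bigl(\frac12-\frac{(3r+4)\gamma}{2\eps}\Bigr).
\end{equation}

\emph{A program that halts late must be long.} Let $1\le s\le r$. The moves that define $\tau_s,\ldots,\tau_r$ were all made during $v_s$, so $q_s\le\tr\Phi_{v_s}(\sigma)$. Write the functional $B\mapsto\tr\Phi_{v_s}(B)$ as $\tr AB$, with $0\le A\le1$. Since $R_s\sigma R_s\le R_s$, the number $\tr(AR_s\sigma R_s)$ does not exceed the cost of $v_s$. Lemma~\ref{lem:cut} therefore gives
$$
q_s\le\tr(1-R_s)\sigma+3\gamma.
$$
For a string of length $l$ there are at most $(l+g)/h$ values $s\ge1$ with $l\ge sh-g$. In other words, $h\sum_s(1-R_s)\le\Lambda+g$. Together with~(\ref{eq:late}), this yields
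$$
\tr\Lambda\sigma+g\ge h\sum_{s=1}^r(q_s-3\gamma)>rh\Bigl(\frac12-\theta\Bigr)=\ell+g.
$$
This contradicts $\tr\Lambda\sigma<\ell$.
\end{proof}

\textbf{Remark}. The entropy charges for $x_s$ only in proportion to its small weight in $\psi$. A program cannot do the same. Even its main component, which only has to print zeros, must wait for $x_s$ to appear, and so it must carry enough information to know how long to wait.

\section{How to write short programs}\label{sec:upper}

We now prove the matching upper bound. In place of the oracle, a program will contain some binary digits of $\tr\mu$; G\'acs~\cite{Gacs} used such advice for another purpose. For $d\ge1$ let $\omega_d$ be the largest multiple of $2^{-d}$ that is smaller than $\tr\mu$, and let $\nu_d$ be the first approximation $\mu_t$ with trace at least $\omega_d$. Put $\nu_0=0$. Then
\begin{equation}\label{eq:advice}
\nu_0\le\nu_1\le\ldots\le\mu,\qquad\tr(\mu-\nu_d)\le2^{-d},
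\end{equation}
and $\nu_1,\ldots,\nu_d$ can be computed from $n$ and the $d$ digits of $\omega_d$.

In algorithmic statistics~\cite{GTV}, the strings of complexity $k$ are split into blocks, each of which is described by $d$ bits of similar advice and has about $2^{k-d}$ elements. We need a version of this splitting for subspaces. The new difficulty is that the subspaces found at different times are not orthogonal. We overcome it at the price of a polynomial factor in their dimensions.

\begin{lemma}\label{lem:split}
For every $n$ and every integer $L\ge2$, the space $Q_n$ is an orthogonal sum of subspaces $E_{k,d}$, where $1\le d\le k<L$ or $k=d=L$, with the following properties.

\textup{(i)} If $w_{k,d}$ is the squared norm of the projection of a state $\psi$ onto $E_{k,d}$, then
$$\sum k\,w_{k,d}\le\Hu(\psi)+2\log L+4.$$

\textup{(ii)} For each $j<L$ there is a code of complexity $j+O(\log L)$ given $n$, such that every $E_{k,d}$ with $d\le j$ lies in the span of the code vectors whose codewords have length $k-d+c_L$. Here $c_L=O(\log L)$ depends only on $L$.
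\end{lemma}

\begin{proof}
For $1\le d<L$ and $0\le k<L$, let $X_{k,d}$ be the span of the eigenvectors of $\nu_d-\nu_{d-1}$ with eigenvalues greater than $2^{-k}$. By~(\ref{eq:advice}), $\dim X_{k,d}<2^{k-d+1}$. In particular, $X_{k,d}=0$ for $k<d$.

We maintain a decomposition of $Q_n$ into orthogonal \emph{pieces}. Each piece has a label $(k,d)$, and $k$ is called its \emph{level}. At first the only piece is $Q_n$, labeled $(L,L)$. Then we process the pairs $(k,d)$ with $1\le d\le k<L$ in order of increasing $d$, and for equal $d$ in order of increasing $k$. To process $(k,d)$, consider every current piece $E$ of level greater than $k$. Let $E'$ be the orthogonal projection of $X_{k,d}$ onto $E$, and replace $E$ by the orthogonal complement of $E'$ in $E$. The sum of all these $E'$ becomes a new piece, labeled $(k,d)$. The spaces $E_{k,d}$ are the pieces at the end of this process.

There are never more than $L^2$ pieces. So the piece $(k,d)$ has dimension at most $L^22^{k-d+1}$ when it is created, and afterwards it only shrinks. To get (ii), stop after all pairs with $d\le j$ have been processed. The decomposition at that moment is elementary and can be computed from $n,L,j$ and $\omega_j$. Choose an orthonormal basis in each piece with $d\le j$. The codeword of a basis vector consists of its label, written with $2\lceil\log L\rceil$ bits, and its number in the basis, written with $k-d+1+\lceil2\log L\rceil$ bits.

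It remains to prove (i). Right after $(k,d)$ is processed, $X_{k,d}$ lies in the sum of the pieces of level at most $k$. This sum never decreases, because subspaces move only to lower levels. For $0\le k<L$, let $R_k$ be the projection onto the sum of the final pieces of level greater than $k$. Its range is orthogonal to $X_{k,d}$ for all $d$. Since $\mu$ is the sum of the $L-1$ differences $\nu_d-\nu_{d-1}$ and of a remainder of trace at most $2^{-(L-1)}$, we get
$$R_k\mu R_k\le L2^{-k}R_k.$$
Put $B_k=1+2^k\mu/L^2$. Then $\|B_k^{1/2}R_k\|^2=\|R_kB_kR_k\|\le1+1/L$. Hence $B_k^{1/2}R_kB_k^{1/2}\le1+1/L$, and so
$$R_k\le(1+1/L)B_k^{-1}\le B_k^{-1}+1/L.$$
For a real number $z\ge0$ we have $\sum_{k\ge0}(1+2^{k-z})^{-1}\le z+3$. Apply this to $z=\log(L^2/\lambda)$ for every eigenvalue $\lambda$ of $\mu$. We obtain
$$\sum_{k=0}^{L-1}R_k\le\kappa+2\log L+4.$$
The left-hand side acts on $E_{k,d}$ as multiplication by $k$, which proves (i).
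\end{proof}

Given $\psi$ and $\eps$, let $L\ge2$ be the least integer such that
\begin{equation}\label{eq:L}
H+2\le\eps L,\qquad\text{where }H=\Hu(\psi)+2\log L+4.
\end{equation}
Then $L=\Hu(\psi)/\eps+O(\log(\Hu(\psi)+2))$. All our programs are made in the same way. We choose $j<L$ and discard some components of $\psi$, including all those with $d>j$. We normalize the rest and encode it by Lemma~\ref{lem:split}(ii) and (Q2). If the discarded components have total weight $w<1$, the program produces $\psi$ with error $w+1/L$. A retained component in $E_{k,d}$ is represented by strings of length $j+(k-d)+O(\log L)$.

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(b)}]
Let $D=\sum d\,w_{k,d}$ and $Z=\sum(k-d)w_{k,d}$, so that $D+Z\le H$. For $0\le j<L$ let $T(j)$ be the total weight of the components with $d>j$. The function $T$ is non-increasing, and $\sum_jT(j)=D$. Since $L>2D$, there is a least $j_0$ with $T(j_0)\le1/2$. Put
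$$
D'=\sum_{j\ge j_0}T(j)\le D-j_0/2,\qquad u=\lceil(D'+1)/\eps\rceil.
$$
By~(\ref{eq:L}) we have $j_0+u\le(D+1)/\eps+1\le L$. For each of the $u$ values $j=j_0,\ldots,j_0+u-1$, take the program that discards exactly the components with $d>j$. Let $\sigma$ be the uniform mixture of these programs.

The error of $\sigma$ is at most $D'/u+1/L\le(D'+1)/u\le\eps$. In each of the programs, normalization multiplies the weights by at most $2$. So, up to $O(\log L)$, the average length of $\sigma$ is at most
$$
j_0+\frac{u-1}{2}+2Z\le j_0+\frac{D-j_0/2+1}{2\eps}+2Z\le\frac{D+Z+1}{2\eps}\le\frac{H+1}{2\eps}.
$$
The middle inequality uses $\eps\le1/4$.
\end{proof}

The same lemma removes the oracle from the bound of G\'acs.

\begin{theorem}\label{th:fixed}
For every rational $\eps\in(0,1)$ and every state $\psi$,
$$\QC^\eps(\psi)\le\frac{\Hu(\psi)}{\eps}+O\bigl(\log(\Hu(\psi)+2)\bigr).$$
The factor $1/\eps$ cannot be decreased.
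\end{theorem}

\begin{proof}
For $j=0,\ldots,L-1$, discard the components with $d>j$ or $k-d>L-j$. A given component is discarded for at most $d+(k-d)=k$ values of $j$. So for some $j$ the discarded weight is at most $H/L\le\eps-1/L$. The corresponding program has length at most $L+O(\log L)$. (Its codewords can be padded to a common length, so the bound also holds if superpositions of different lengths are forbidden, as in~\cite{BDL,Gacs}.)

For optimality, fix $\delta\in(\eps,1)$ and $\gamma>0$ with $3\gamma<\delta-\eps$. Restrict $\Psi_\infty$ to $F_{n-g}$, where $g$ is a large constant. Since $\tr\Psi_\infty(1)<2^{n-g+1}$, some $x\ne0^n$ has $\form{x}{\Psi_\infty(1)}\le\gamma^2$. Let $\psi=\sqrt{1-\delta}\,\ket{0^n}+\sqrt\delta\,\ket x$. By~(\ref{eq:cut}), every program of length at most $n-g$ has fidelity at most $1-\delta+3\gamma<1-\eps$ with $\psi$. Thus $\QC^\eps(\psi)>n-g$, while $\Hu(\psi)\le\delta n+O(1)$ by~(\ref{eq:diag}).
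\end{proof}

\section{Improvement: a loss for programs of fixed length}\label{sec:two}

The last example reflects only the difference between a mean value and a maximal one. One might still hope for a coding theorem that compares $\QC^\eps$ with a quantile of $\kappa$. Let $H^\delta(\psi)$ be the least integer $k\ge0$ such that measuring $\kappa$ in the state $\psi$ gives a value greater than $k$ with probability at most $\delta$. This version fails too, by a factor of exactly $2$. A superposition of two strings is enough to show it.

\begin{theorem}\label{th:two}
Let $0<\delta<\eps<1/2$ be rational.

\textup{(a)} For every sufficiently large even $n$ there are distinct $n$-bit strings $x,y$ such that $\psi=(\ket x+\ket y)/\sqrt2$ satisfies
$$\Hu(\psi)\le n/2+O(1),\qquad H^\delta(\psi)\le n/2+O(1),\qquad\QC^\eps(\psi)\ge n-O(1).$$

\textup{(b)} Every state satisfies $\QC^\eps(\psi)\le2H^\delta(\psi)+O(\log(H^\delta(\psi)+2))$.
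\end{theorem}

\begin{proof}
(a) Let $n=2k$, $\gamma=(1/2-\eps)/7$ and $b=n-\lceil\log(4/\gamma^2)\rceil$. The players have the same moves as in Section~\ref{sec:main}, with this new value of $b$. At all times
\begin{equation}\label{eq:budget}
\tr\Psi(1)<2^{b+1}\le\gamma^22^{n-1}.
\end{equation}
Mathematician gives weight $2^{-k-1}$ to each string in the set $Y$ of the first $2^k$ strings. Then she plays $2^k$ rounds. In each round she chooses $x\notin Y$ with $\form{x}{\Psi(1)}<\gamma^2$, which is possible by~(\ref{eq:budget}), and adds $2^{-k-1}$ to its weight. She then waits until, for every $y\in Y$, there is a density matrix $\sigma_y$ on $F_b$ with $\form{\psi_y}{\Psi(\sigma_y)}>1-\eps-\gamma$, where $\psi_y=(\ket x+\ket y)/\sqrt2$.

Suppose that a round ends, and let $\Phi$ be the sum of the moves of \textbf{A} during this round. Write $\Psi(\sigma_y)=\tau+\tau'$, where $\tau'=\Phi(\sigma_y)$. Apply~(\ref{eq:cut}) to $\tau$ with $R=\ket x\bra x$, and to $\tau'$ with $R=\ket y\bra y$. Adding the results, we get
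$$
1-\eps-\gamma<\frac{\tr\tau+\tr\tau'}2+3\gamma+3\sqrt{\form{y}{\tau'}}.
$$
Since $\tr\tau+\tr\tau'\le1$, it follows that $\form{y}{\Phi(1)}\ge\form{y}{\tau'}>\gamma^2$ for every $y\in Y$. So each completed round increases $\tr\Psi(1)$ by more than $\gamma^22^k$. By~(\ref{eq:budget}), some round never ends.

Now let \textbf{A} play the maps of the machine. The endless round gives $x$ and $y$ with $\KP(x|n),\KP(y|n)\le k+O(1)$ and $\QC^\eps(\psi)>b$ for $\psi=\psi_y$. The bound for $\Hu$ follows from~(\ref{eq:diag}). Further, for some constant $c>0$,
$$\mu\ge c2^{-k}\bigl(\ket x\bra x+\ket y\bra y\bigr)\ge c2^{-k}\ket\psi\bra\psi.$$
This means that $\form{\psi}{\mu^{-1}}\le2^k/c$, and Markov's inequality gives $H^\delta(\psi)\le k+O(1)$.

(b) Let $k=H^\delta(\psi)$ and $L=k+a$, where $a$ is a large constant. Let $W$ be the span of the eigenvectors of $\nu_L$ with eigenvalues greater than $2^{-L}$. Then $\dim W<2^L$, and a basis of $W$ has complexity at most $L+O(\log L)$ given $n$. Let $R$ be the projection onto $W^\perp$. By~(\ref{eq:advice}), $\|R\mu R\|\le2^{1-L}$. The spectral projection $P$ of $\kappa$ for the values at most $k$ satisfies $P\le2^k\mu$, so $\|RP\|^2=\|RPR\|\le2^{1-a}$. Therefore
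$$\|R\psi\|\le\|RP\psi\|+\|(1-P)\psi\|\le2^{(1-a)/2}+\sqrt\delta.$$
For large $a$ this gives $\|R\psi\|^2+1/L\le\eps$. It remains to encode the normalized projection of $\psi$ onto $W$ by (Q2), with codewords of length $L$.
\end{proof}

\textbf{Remark}. With an oracle, the state from (a) needs only $n/2+O(1)$ qubits. Indeed, the matrix $\mu_t$ of Proposition~\ref{prop:offline} satisfies $\form{\psi}{\mu_t^{-1}}\le2^{k+1}/c$, so the codewords longer than $k+O(1)$ can be discarded.

\section{A game without loss: strong superadditivity}\label{sec:ssa}

Not every property of $\Hu$ suffers from the need to act on-line. Consider three registers $A,B,C$ of $n$ qubits each. Let $\mu_B,\mu_{AB},\mu_{BC},\mu_{ABC}$ be the universal semi-density matrices of the corresponding spaces. We extend their logarithms to $ABC$ by tensoring with identities. The next theorem answers the question of G\'acs.

\begin{theorem}\label{th:ssa}
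The operator inequality
$$\kappa_{ABC}+\kappa_B\le\kappa_{AB}+\kappa_{BC}+O(1)$$
holds. Hence, with $\Hu(\rho)=\tr\kappa\rho$, every density matrix $\rho$ on $ABC$ satisfies
$$\Hu(\rho)+\Hu(\rho_B)\le\Hu(\rho_{AB})+\Hu(\rho_{BC})+O(1).$$
\end{theorem}

Here subscripts of $\rho$ denote its marginals. The classical proof of the corresponding inequality for $\KP$ uses the chain rule, which has no direct analogue for $\Hu$; see~\cite{Epstein}. We use a greedy strategy instead, and analyze it with an entropy potential of the kind that is standard for on-line algorithms. Two facts about the von Neumann entropy $S(\rho)=-\tr\rho\ln\rho$ are needed. The first is the theorem of Lieb and Ruskai~\cite{LR}:
$$S(\rho)+S(\rho_B)\le S(\rho_{AB})+S(\rho_{BC}).$$
The second is Klein's inequality~\cite{Wehrl}: for $X\ge0$ and positive definite $Y$,
$$\tr X\ln X-\tr X\ln Y\ge\tr X-\tr Y.$$

\begin{proof}
This time \textbf{A} plays the approximations to $\mu_{AB}$ and $\mu_{BC}$, and \textbf{M} increases a matrix $\xi$ on $ABC$, initially zero. Put
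$$G(\xi)=\ln\xi+\ln\xi_B,\qquad T=\ln\mu_{AB}+\ln\mu_{BC}.$$
Let $T_t$ be obtained from $T$ by using the $t$-th approximations. It is defined for all large $t$, tends to $T$, and satisfies $T_t\le T$. The goal of \textbf{M} is to achieve $G(\xi)\ge T$ in the limit, keeping $\tr\xi$ bounded.

She fixes a computable list in which every elementary positive definite matrix on $ABC$ occurs infinitely often. At step $t$, if $T_t$ is defined, she takes the $t$-th matrix $D$ and computes
$$\tr D\bigl(G(\xi+D)-T_t\bigr)$$
with precision $1/t$. If this computation shows that the number is negative, she replaces $\xi$ by $\xi+D$.

\emph{The trace stays bounded.} Let $f(X)=\tr(X\ln X-X)$. Klein's inequality says that $f(Y)-f(X)\le\tr(Y-X)\ln Y$. So adding $D$ increases $f(\xi)+f(\xi_B)$ by at most $\tr DG(\xi+D)\le\tr DT$. Summing over the moves, we see that at every moment
$$f(\xi)+f(\xi_B)\le\tr\xi T.$$
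If $\xi\ne0$, write $\xi=w\rho$ with $\tr\rho=1$. The left-hand side equals $w(2\ln w-2-S(\rho)-S(\rho_B))$. The traces of $\mu_{AB}$ and $\mu_{BC}$ are at most $1$, so by Klein's inequality the right-hand side is at most $-w(S(\rho_{AB})+S(\rho_{BC}))$. The Lieb--Ruskai theorem now gives $2\ln w-2\le0$. Thus $\tr\xi\le e$ at all times, and $\xi$ converges to some $\xi^*$.

\emph{The goal is achieved.} At least one move is made: otherwise a sufficiently small multiple of the identity would pass the test at a late step. So $\xi^*$ is positive definite. Suppose that $\form{\varphi}{G(\xi^*)-T}<0$ for some state $\varphi$. Approximate $\ket\varphi\bra\varphi$ by an elementary positive definite matrix, and multiply it by a small positive rational. This gives a matrix $D$ with $\tr D(G(\xi^*+D)-T)<0$. By continuity, $D$ passes the test at all sufficiently late steps where it is examined. It is then added infinitely often, contradicting the bound on the trace. Hence $G(\xi^*)\ge T$.

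The matrices $\xi^*/3$ and $\xi^*_B/3$ are semi-density matrices, lower semicomputable uniformly in $n$. So $c\xi^*\le\mu_{ABC}$ and $c\xi^*_B\le\mu_B$ for some constant $c>0$. By the monotonicity of the logarithm,
$$\ln\mu_{ABC}+\ln\mu_B\ge G(\xi^*)+2\ln c\ge\ln\mu_{AB}+\ln\mu_{BC}+2\ln c,$$
which is the required inequality.
\end{proof}

The same proof works for registers of different sizes, provided that the three sizes are given as a condition to all four universal matrices.

\end{document}
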